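\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}

\title[Pointwise and endpoint regularity for the 2-Hessian equation]
{Pointwise \(C^{2,\alpha}\) and Endpoint \(C^2\) Regularity for the
2-Hessian Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(u\) be an admissible viscosity solution of \(\sigma_2(D^2u)=f\) in
dimension \(n\ge2\), with \(f\) continuous and positive. We show that \(u\)
is \(C^{2,\alpha}\) at each point where \(f\) is \(C^{0,\alpha}\) in the
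\(L^n\) mean, and twice differentiable at each point where \(f\) is Dini
continuous. No convexity or flatness is assumed. In the mean, the H\"older
rate cannot be replaced by any subpolynomial rate. The proof also gives
the endpoint Schauder theorem: locally, \(u\in B^2_{\infty,1}\) if and only
if \(f\in B^0_{\infty,1}\), with an estimate that depends only on norms.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns Schauder theory at a single point for the 2-Hessian
equation
\begin{equation}
 \sigma_2(D^2u)=f(x)\qquad\text{in }\Omega\subset\R^n.
 \label{eq}
\end{equation}
Zhou and Zhu \cite{ZZ} showed that a convex viscosity solution is locally
\(C^{2,\alpha}\) if \(f\) is positive and locally \(C^{0,\alpha}\). The
following theorem needs no convexity. It asks for H\"older continuity only
at one point, and only in the mean.

\begin{theorem}
\label{main}
Let \(n\ge2\), let \(\Omega\subset\R^n\) be open, and let \(f\in C(\Omega)\) be
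positive. Let \(u\in C(\Omega)\) be an admissible viscosity solution of
\eqref{eq}, and fix \(x_0\in\Omega\).
\begin{enumerate}
\item[(i)] If \(0<\alpha<1\) and, for all small \(r>0\),
\begin{equation}
 \Bigl(\frac1{|B_r|}\int_{B_r(x_0)}|f-f(x_0)|^n\Bigr)^{1/n}\le Lr^\alpha,
 \label{mean}
\end{equation}
then \(u=P+O(|x-x_0|^{2+\alpha})\) for a quadratic polynomial \(P\).
\item[(ii)] If \(r^{-1}\sup_{B_r(x_0)}|f-f(x_0)|\) is integrable near
\(r=0\), then \(u=P+o(|x-x_0|^2)\) for a quadratic polynomial \(P\).
\end{enumerate}
When \(\Omega=B_2\), \(x_0=0\), and \(|f(x)-f(0)|\le L|x|^\alpha\) in \(B_2\),
we have
\begin{equation}
 \|P\|_{L^\infty(B_1)}+\sup_{0<|x|<1}\frac{|u(x)-P(x)|}{|x|^{2+\alpha}}
 \le C\bigl(n,\alpha,L,\|u\|_{L^\infty},\|f\|_{L^\infty},
 \|f^{-1}\|_{L^\infty}\bigr).
 \label{main-est}
\end{equation}
\end{theorem}

Used at every point, \eqref{main-est} gives back the theorem of \cite{ZZ}.
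Both parts rest on a more general criterion. Extend \(f\) from a
neighborhood of \(x_0\) to a bounded function on \(\R^n\), and let
\[
 F(x,t)=f_t(x)=e^{t^2\Delta}f(x),\qquad \nabla F=(D_xF,\partial_tF).
\]

\begin{theorem}
\label{criterion}
Let \(u,f,x_0\) be as in Theorem~\ref{main}. If, for some \(\theta\in(0,1)\),
\begin{equation}
 I_\theta:=\int_0^1\sup_{|x-x_0|\le t^\theta}|\nabla F(x,t)|\,dt<\infty,
 \label{tangential}
\end{equation}
then \(u=P+o(|x-x_0|^2)\) for a quadratic polynomial \(P\).
\end{theorem}

The uniform version of \eqref{tangential} defines a Besov space. On
\(\R^n\) we use the norms
\begin{align*}
 \|f\|_{B^0_{\infty,1}}
 &=\|f\|_{L^\infty}+\int_0^1\|\nabla F(\cdot,t)\|_{L^\infty}\,dt,\\
 \|u\|_{B^2_{\infty,1}}
 &=\|u\|_{L^\infty}+\int_0^1\sup_{|h|\le r}\|\Delta_h^3u\|_{L^\infty}
 \,\frac{dr}{r^3},
\end{align*}
where \(\Delta_h^3\) is the third difference. On a ball these spaces are
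defined by restriction. For the second space one may equivalently take
the differences inside the ball; see \cite[Sections~2.6 and~5.2]{Triebel}.
One has \(B^0_{\infty,1}\subset C^0\) and \(B^2_{\infty,1}\subset C^2\).

\begin{theorem}
\label{endpoint}
Let \(u,f\) be as in Theorem~\ref{main}. Then
\[
 u\in B^2_{\infty,1,\mathrm{loc}}(\Omega)
 \quad\Longleftrightarrow\quad
 f\in B^0_{\infty,1,\mathrm{loc}}(\Omega),
\]
and in that case \(u\in C^2(\Omega)\). If \(\Omega=B_2\), then
\begin{equation}
 \|u\|_{B^2_{\infty,1}(B_{1/2})}
 \le C\bigl(n,\|u\|_{L^\infty(B_2)},\|f^{-1}\|_{L^\infty(B_2)},
 \|f\|_{B^0_{\infty,1}(B_2)}\bigr).
 \label{end-est}
\end{equation}
\end{theorem}

Locally, \(B^0_{\infty,1}\) contains the Dini continuous functions, the
functions of Dini mean oscillation, and the functions with gradient in
the Lorentz space \(L^{n,1}\). It also contains
\(2+\sum_{j\ge1}j^{-2}\cos(2^jx_1)\), which is not Dini continuous. For a
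fixed positive periodic H\"older function \(g\) and \(f=g(x/\varepsilon)\), the
estimate \eqref{end-est} is uniform as \(\varepsilon\to0\).

These hypotheses are sharp in the following sense.

\begin{theorem}
\label{sharp}
Let \(n\ge2\). Let \(\omega(r)=r^{o(1)}\) and \(R(t)=t^{1+o(1)}\) be any
positive functions, the limits being taken at \(0\). For each property
below, there is a convex admissible viscosity solution of \eqref{eq} near
\(x_0=0\), with \(f\) continuous and positive, such that \(f\) has that
property and
\[
 u\ge u(0)=0,\qquad t^{-2}u(te_1)\to\infty\quad\text{as }t\to0.
\]
\begin{enumerate}
\item[(a)] Condition \eqref{mean} holds with \(\omega(r)\) in place of
\(Lr^\alpha\).
\item[(b)] Condition \eqref{tangential} holds with \(R(t)\) in place of
\(t^\theta\).
\item[(c)] \(f\in B^0_{\infty,q}\) near \(0\) for every \(q>1\).
\end{enumerate}
\end{theorem}

Thus Caffarelli's pointwise theorem for uniformly elliptic equations
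\cite{Caffarelli89}, whose hypothesis is \eqref{mean}, holds for
\(\sigma_2\) with continuous positive \(f\). Its Dini version in the mean,
which is true for the Laplacian \cite{Monneau}, fails. We do not determine
the best constants in \eqref{main-est} and \eqref{end-est}.

\vspace{0.7\baselineskip}

The Dirichlet problem for Hessian equations was solved by Caffarelli,
Nirenberg, and Spruck \cite{CNS}. The singular solutions of Urbas
\cite{Urbas} exclude purely interior estimates for \(\sigma_k\) with
\(k\ge3\). For \(n=2\), \eqref{eq} is the Monge--Amp\`ere equation. Its
Schauder theory is due to Caffarelli \cite{CaffarelliMA} and, for Dini
data, to Wang and Jian--Wang \cite{WangSchauder,JianWang}. That theory
relies on affine invariance, which \(\sigma_2\) lacks when \(n\ge3\).

\vspace{0.7\baselineskip}

For \(f=1\), interior Hessian estimates were found by Warren and Yuan
\cite{WarrenYuan} for \(n=3\), by Shankar and Yuan \cite{ShankarYuan} for
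\(n=4\), and by Li and Wu \cite{LiWu} for all \(n\). Regularity of convex
viscosity solutions was proved by Mooney \cite{Mooney} for constant \(f\),
by Chen, Jian, Tu, and Zhou \cite{CJTZ} for Lipschitz \(f\), and in
\cite{ZZ} for H\"older \(f\).

\vspace{0.7\baselineskip}

Chen, Zhou, and Zhu \cite{CZZ} then removed convexity from the theorem of
\cite{ZZ}. Hung, Liu, and Trudinger \cite{HLT} bounded the Hessian of
classical solutions for Dini continuous \(f\). These two results are the
closest to ours, and both assume a H\"older or Dini modulus at all points
of a ball. Lyu obtained \(W^{2,p}\) estimates for continuous \(f\)
\cite{LyuW2p} and \(C^{1,\alpha}\) estimates for \(f\) between two positive
constants \cite{LyuC1a}. The perturbation theorems of Savin \cite{Savin}
and Lian and Zhang \cite{LianZhang} apply to solutions that are already
known to be close to a polynomial.

\vspace{0.7\baselineskip}

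Several ideas are borrowed. Our maximum principle is a multi-point
relative of the three-point argument of \cite{HLT}, in which the middle
point moves freely along a chord. It also draws on Korevaar's concavity
principle \cite{Korevaar} and on the envelope method of Alvarez, Lasry,
and Lions \cite{ALL}. The gradient estimate for bounded \(f\) is known
\cite{He}; we include a short proof by the method of Ishii and Lions
\cite{IshiiLions}. Stability in a negative norm was proved for the
Monge--Amp\`ere equation in \cite{CGLWZ}. The final summation follows Wang
\cite{WangSchauder}, and our examples are slowly varying analogues of
those in \cite{WangExamples}.

\vspace{0.7\baselineskip}

Two obstacles have to be overcome. The first is that the known estimates
on \(B_r\) depend badly on \(r^{-2}\inf_\ell\|u-\ell\|_{L^\infty(B_r)}\), with
\(\ell\) affine, and this quantity is not known to stay bounded as
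\(r\to0\). We measure instead the distance from \(u\) to its
\(N\)-semiconcave envelope, in units of \(r^2/N\). If this defect is \(d\), it
can be halved on the half ball by adding \(C(d+\osc f)\) to \(\log N\). The
constant does not depend on \(N\), and this replaces affine invariance.

\vspace{0.7\baselineskip}

The second obstacle is that the oscillations of \(f\) on dyadic balls need
not be summable. Using the divergence structure, we show that on \(B_r\)
only the wavelengths between \(rN^{-C}\) and \(r\) matter. Each wavelength
then acts at about \(\log N\) scales. Consequently \(\log\log N\) increases
by at most a multiple of \(1+I_\theta\), and \(u\) has quadratic growth at
\(x_0\).

\vspace{0.7\baselineskip}

Section~2 contains the comparison and gradient estimates. Section~3
proves the decay of the semiconcavity defect. Section~4 shows that the
openings \(N\) stay bounded. Section~5 deduces Theorems~\ref{main}
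and~\ref{criterion}, and Section~6 proves Theorems~\ref{endpoint}
and~\ref{sharp}.

\section{Comparison of admissible solutions}

This section collects estimates that need no modulus of continuity for
the right-hand side.

\subsection{The Dirichlet problem}

For a symmetric matrix \(A\), let \(|A|\) be its Frobenius norm and write
\(A(\xi,\xi)=\xi^TA\xi\). Then \(2\sigma_2(A)=(\tr A)^2-|A|^2\). Put
\[
 \Gamma_2=\{A:\tr A>|A|\},\qquad T(A)=(\tr A)I-A.
\]
The set \(\Gamma_2\) is a convex cone and a component of
\(\{\sigma_2>0\}\). It is stable under addition of nonnegative matrices, and
\(T>0\) on it. On its closure, \(\sqrt{\sigma_2}\) is concave and
superadditive. We have
\begin{equation}
 \begin{split}
 \sigma_2(A')-\sigma_2(A)&=\tfrac12\bigl(T(A)+T(A')\bigr):(A'-A),\\
 \sigma_2(A+\xi\otimes\xi)&=\sigma_2(A)+T(A)(\xi,\xi).
 \end{split}
 \label{polar}
\end{equation}
If \(A\in\Gamma_2\) has eigenvalues \(\lambda_i\) and \(\sigma_2(A)\ge1\), then
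\((\tr A)^2\ge\lambda_i^2+2\). Hence
\begin{equation}
 \tr A-\lambda_i\ge h(\lambda_i),\quad\text{where }h(t)=\sqrt{t^2+2}-t,
 \qquad\text{and}\qquad T(A)\ge\frac I{\tr A}.
 \label{ell}
\end{equation}
Finally, if \(A,A'\in\Gamma_2\), \(\delta\ge0\), and \(A'\ge A-\delta I\), then
\begin{equation}
 \sigma_2(A')\ge\sigma_2(A)-n\delta\tr A.
 \label{shift}
\end{equation}
Indeed, we may assume that the right side is positive. It is a lower bound
for \(\sigma_2(A-tI)\) when \(0\le t\le\delta\). So \(A-\delta I\in\Gamma_2\),
and monotonicity applies.

As in \cite{ZZ}, an admissible viscosity solution of
\(\sigma_2(D^2u)=g\) is a continuous function with the following property.
If a \(C^2\) function \(\varphi\) touches \(u\) at \(x\) from above
(respectively, below) and \(D^2\varphi(x)\in\Gamma_2\), then
\(\sigma_2(D^2\varphi(x))\ge g(x)\) (respectively, \(\le g(x)\)).

Multiplying \(u\) by a constant normalizes the lower bound of \(g\). We
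therefore fix \(\Lambda\ge1\). A \emph{solution in a ball \(B\)} will mean an
admissible viscosity solution \(u\in C(\overline B)\) whose right-hand side
\(g\in C(\overline B)\) satisfies \(1\le g\le\Lambda\). Unless stated
otherwise, constants depend only on \(n\) and \(\Lambda\).

\begin{lemma}
\label{dirichlet}
Let \(B\) be a ball of radius \(r\). For each such \(g\) and each
\(\phi\in C(\partial B)\), there is a unique solution with boundary values
\(\phi\). It belongs to \(C^\infty(\overline B)\) if the data are smooth. If
\(u,v\) are solutions with right-hand sides \(f,g\), then
\begin{equation}
 \|u-v\|_{L^\infty(B)}\le\|u-v\|_{L^\infty(\partial B)}
 +Cr\|f-g\|_{L^n(B)}.
 \label{stab}
\end{equation}
In particular, every solution is a uniform limit of smooth solutions and
is subharmonic.
\end{lemma}

\begin{proof}
For smooth data, \cite[Theorem~1]{CNS} gives a solution in
\(C^\infty(\overline B)\) with Hessian in \(\Gamma_2\). Let \(u,v\) be two such
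solutions. Wherever \(D^2(v-u)\ge0\), Maclaurin's inequality and
superadditivity give
\[
 \bigl(\det D^2(v-u)\bigr)^{1/n}\le\sqrt{\sigma_2(D^2(v-u))}
 \le\sqrt g-\sqrt f\le|f-g|.
\]
By the Alexandrov maximum principle \cite[Lemma~9.2]{GT},
\begin{equation}
 \max_{\overline B}(u-v)\le\tau+Cr\|f-g\|_{L^n(\{u-v>\tau\})}
 \qquad\text{if }\tau\ge\max_{\partial B}(u-v).
 \label{abp}
\end{equation}
This proves \eqref{stab} for these solutions.

Now approximate continuous data uniformly by smooth data. The
corresponding solutions \(u_j\) converge uniformly, and the limit is a
viscosity solution. Let \(u\) be any solution with the limiting data, and
let \(0<\varepsilon<1\). For large \(j\), the definition shows that
\(u-(1+\varepsilon)u_j\) has no interior minimum and that
\(u-(1-\varepsilon)u_j\) has no interior maximum. Letting \(j\to\infty\) and
then \(\varepsilon\to0\) gives \(u=\lim u_j\). Uniqueness and \eqref{stab}
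follow.
\end{proof}

\subsection{Right-hand sides that differ by a divergence}

The next lemma uses information on the Hessian of only one of the two
solutions.

\begin{lemma}
\label{weak}
Let \(u,v\in C^\infty(\overline B)\) be solutions in a ball \(B\subset B_1\),
with \(u=v\) on \(\partial B\). Suppose that their right-hand sides differ by
\(\dv H\), where \(|H|\le\delta\) in \(B\). Then
\begin{align}
 \|u-v\|_{L^\infty(B)}&\le C\delta\|\Delta u\|_{L^\infty(B)},
 \label{linear}\\
 \|u-v\|_{L^\infty(B)}&\le C\bigl(\delta\|\Delta u\|_{L^1(B)}\bigr)^{1/(n+1)}.
 \label{holder}
\end{align}
\end{lemma}

\begin{proof}
Let \(w\) be \(u-v\) or \(v-u\). The matrix
\(\overline T=\frac12(T(D^2u)+T(D^2v))\) is divergence free, and
\(\overline T\ge I/(2\Delta u)\) by \eqref{ell}. By \eqref{polar},
\(\dv(\overline T Dw)=\pm\dv H\). For \(\tau\ge0\) put
\(E_\tau=\{w>\tau\}\). Testing with \((w-\tau)_+\) and using the
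Cauchy--Schwarz inequality, we get
\[
 \Bigl(\int_{E_\tau}|Dw|\Bigr)^2
 \le\int_{E_\tau}\Delta u\int_{E_\tau}\frac{|Dw|^2}{\Delta u}
 \le2\delta\int_{E_\tau}\Delta u\int_{E_\tau}|Dw|.
\]
The Sobolev inequality in \(W_0^{1,1}\) now gives
\[
 y(\tau):=\int_B(w-\tau)_+\le C\delta|E_\tau|^{1/n}\int_{E_\tau}\Delta u.
\]
Put \(Q=\delta\|\Delta u\|_{L^\infty}\). Since \(y'=-|E_\tau|\) almost
everywhere, \((y^{1/(n+1)})'\le-cQ^{-n/(n+1)}\) as long as \(y>0\). Also
\(y(0)\le CQ\). Hence \(y\) vanishes for \(\tau\ge CQ\), which proves
\eqref{linear}.

Next, \(|E_\tau|\le y(0)/\tau\), so \eqref{abp} gives
\(\max w\le\tau+C(y(0)/\tau)^{1/n}\) for all \(\tau>0\). Optimizing in \(\tau\)
proves \eqref{holder}.
\end{proof}

\subsection{The gradient estimate}

\begin{lemma}
\label{lip}
A solution \(u\) in \(B_{2r}\) is Lipschitz in \(B_r\), with constant at most
\(C(r+r^{-1}\|u\|_{L^\infty(B_{2r})})\).
\end{lemma}

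\begin{proof}
We may assume that \(r=1\) and that \(u\) is smooth. Put
\(K=1+\|u\|_{L^\infty}\) and \(\phi(t)=t-t^2/4\). Fix \(x_0\in B_1\) and
\(L\ge96\). It suffices to show that, for \(L=L(n,\Lambda)\) large,
\[
 u(x)-u(y)-LK\phi(|x-y|)-8K|x-x_0|^2\le0
 \qquad\text{for }x,y\in\overline{B_1(x_0)}.
\]
Suppose that the maximum is positive. At a maximum point,
\(|x-x_0|<1/2\) and \(0<|x-y|<1/2\), so both points are interior. Put
\(e=(x-y)/|x-y|\), \(A=D^2u(x)\), and \(X=A-16KI\). Moving \(y\) with velocity
\(\xi\) and \(x\) with velocity \(\xi+\tau e\) gives
\[
 X(\xi+\tau e,\xi+\tau e)+\tfrac12LK\tau^2\le D^2u(y)(\xi,\xi).
\]
Taking \(\xi=0\) shows that \(X(e,e)\le-LK/2\). In particular
\(\tr A>|A|\ge32K\). Dropping the term \(\frac12LK\tau^2\) and maximizing in
\(\tau\) gives
\begin{equation}
 D^2u(y)\ge X+\frac{Xe\otimes Xe}{|X(e,e)|}.
 \label{two}
\end{equation}

Diagonalize \(X\), with eigenvalues \(\chi_i\), and let \(e_i\) be the
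components of \(e\). Put \(\nu=\sum_{\chi_i<0}|\chi_i|e_i^2\). Then
\(\nu\ge|X(e,e)|\) and \(\sum_i|\chi_i|e_i^2\le2\nu\). All
\(|\chi_i|\) are at most \(2\tr A\). If \(\chi_i<0\), the corresponding
eigenvalue of \(T(A)\) is at least \(\frac12\tr A\). Therefore
\[
 |Xe|^2\le4\nu\tr A,\qquad T(A)(Xe,Xe)\ge\tfrac12\nu^2\tr A.
\]
The matrix \(\widehat A=A+Xe\otimes Xe/\nu\in\Gamma_2\) thus satisfies
\(\tr\widehat A\le5\tr A\) and \(\sigma_2(\widehat A)\ge\frac12\nu\tr A\). By
\eqref{two}, \(D^2u(y)\ge\widehat A-16KI\). Now \eqref{shift} gives
\(\Lambda\ge(L/4-80n)K\tr A\), which is false for large \(L\).
\end{proof}

\section{Decay of the semiconcavity defect}

Let \(B\) be a ball of radius \(r\), let \(u\in C(\overline B)\), and let
\(N>0\). For \(z\in\overline B\) define
\begin{equation}
 u_B^N(z)=\max\sum_i\mu_i\Bigl(u(x_i)-\frac N2|x_i-z|^2\Bigr),
 \label{env}
\end{equation}
where the maximum is over finite convex combinations
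\(z=\sum_i\mu_ix_i\) of points of \(\overline B\). We call \(N\) the opening.
The function \(u_B^N-\frac N2|x|^2\) is the concave envelope of
\(u-\frac N2|x|^2\). By Carath\'eodory's argument the maximum is attained
with affinely independent points and positive weights. Moreover,
\(u_B^N(z)\) is upper semicontinuous in \((z,N)\). The defect is
\[
 \cD(u,B,N)=\frac N{r^2}\max_{\overline B}\,(u_B^N-u).
\]
It is unchanged when an affine function is added to \(u\), and under the
scaling \(u\mapsto\rho^{-2}u(x_0+\rho\,\cdot)\). If \(B'\subset B\) has radius
\(r'\), then
\begin{equation}
 \cD(v,B',N)\le\frac{r^2\cD(u,B,N)+2N\|u-v\|_{L^\infty(B')}}{(r')^2}.
 \label{transfer}
\end{equation}

\begin{proposition}
\label{decay}
There is \(C_1\ge1\) with the following property. Let \(u\) be a solution in
\(B_r\) with right-hand side \(g\). Suppose that \(d>0\), \(N\ge1+16\sqrt d\),
and \(\cD(u,B_r,N)\le d\). Then, for all \(s\ge N\),
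\begin{equation}
 \cD(u,B_{r/2},s)\le C_1d\Bigl(\frac Ns\Bigr)^{1/\eta},
 \qquad \eta=C_1\bigl(d+\osc_{B_r}g\bigr).
 \label{decay-est}
\end{equation}
\end{proposition}

We first show that the defect stays comparable to \(d\) as the opening
grows.

\begin{lemma}
\label{affine}
Let \(u\) be a solution in \(B_1\) with \(\cD(u,B_1,N)\le d\), where \(d>0\).
\begin{enumerate}
\item[(a)] If \(B_{2\rho}(x)\subset B_1\), there is an affine function
\(\ell\) such that \(|u-\ell|\le C(N\rho^2+d/N)\) in \(B_\rho(x)\).
\item[(b)] If \(u\) is smooth and \(N\ge\max\{1,16\sqrt d\}\), then
\(u_{B_{3/4}}^s-u\le C_0d/s\) on \(\overline{B_{3/4}}\) for all \(s\ge N\).
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function \(w=u_{B_1}^N-\frac N2|\cdot-x|^2\) is concave, and
\(|u-w|\le\delta:=2N\rho^2+d/N\) in \(B_{2\rho}(x)\). Let \(\ell\ge w\) be
affine with \(\ell(x)=w(x)\). Since \(u\) is subharmonic, the mean of
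\(\ell-w\) over \(B_{2\rho}(x)\) is at most \(2\delta\). As \(\ell-w\) is convex
and nonnegative, it is at most \(2^{n+1}\delta\) in \(B_\rho(x)\).

(b) Put \(\rho=\sqrt d/N\le1/16\). For \(x\in\overline{B_{3/4}}\), part (a)
gives \(|u-\ell|\le CN\rho^2\) in \(B_{2\rho}(x)\). By Lemma~\ref{lip}, the
oscillation of \(Du\) on \(B_\rho(x)\) is at most \(CN\rho\). Chaining along
segments, \(|Du(x)-Du(z)|\le CN(\rho+|x-z|)\) on \(\overline{B_{3/4}}\). Hence
\[
 u(x)-u(z)-Du(z)\cdot(x-z)\le C'\bigl(\sqrt d\,|x-z|+N|x-z|^2\bigr).
\]
If \(s\ge4C'N\), the right side is at most \(\frac s2|x-z|^2+(C')^2d/s\), and
we average over a convex combination. If \(N\le s\le4C'N\), we use
\(u_{B_{3/4}}^s-u\le d/N\le4C'd/s\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{decay}]
Take \(r=1\). We prove \eqref{decay-est} for smooth \(u\) under the weaker
condition \(N\ge\max\{1,16\sqrt d\}\). The general case follows by
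approximation, using right-hand sides with values in
\([\min g,\max g]\) and constants \(d'\downarrow d\).

Put \(\kappa=C_0d\), \(N_1=(1+\eta)N\), and \(V(z,s)=u_{B_{3/4}}^s(z)\). By
Lemma~\ref{affine},
\begin{equation}
 V(z,s)-u(z)\le\kappa/s\qquad(s\ge N).
 \label{crude}
\end{equation}
Fix \(z_0\in\overline{B_{1/2}}\). We claim that, on
\(\overline{B_{3/4}}\times[N_1,\infty)\),
\begin{equation}
 V(z,s)-u(z)\le\psi(z,s):=
 \frac\kappa s\Bigl[\Bigl(\frac{N_1}s\Bigr)^{1/\eta}+64|z-z_0|^2\Bigr].
 \label{claim}
\end{equation}
For \(N\le s\le N_1\) this inequality is implied by \eqref{crude}. Since
\((1+\eta)^{1/\eta}\le3\), taking \(z=z_0\) then gives \eqref{decay-est},
provided that \(C_1\ge12C_0\).

Suppose that the claim fails. By \eqref{crude}, \(V-u-\psi\) attains a
positive maximum at some \((z,s)\) with \(s>N_1\) and \(|z-z_0|<1/8\). Choose
affinely independent points \(x_0,\ldots,x_p\) and positive weights
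\(\mu_i\) that realize \(V(z,s)\). Since \(V(z,s)>u(z)\), we have \(p\ge1\).

\smallskip
\emph{The contact points.}
Concavity of \(V(\cdot,s)-\frac s2|x|^2\) gives a quadratic polynomial
\(P\) with \(D^2P=sI\) and \(P(z)=V(z,s)\), such that \(\phi:=P-u\ge0\) on
\(\overline{B_{3/4}}\). For any convex combination \(z'=\sum\mu_i'x_i'\),
\begin{equation}
 \sum\mu_i'P(x_i')=P(z')+sq',\qquad q'=\tfrac12\sum\mu_i'|x_i'-z'|^2.
 \label{variance}
\end{equation}
Applying this to \(z=\sum\mu_ix_i\) shows that \(\phi(x_i)=0\) for all \(i\).
Consequently,
\[
 \frac s8|x_i-x_j|^2
 \le\frac{u(x_i)+u(x_j)}2-u\Bigl(\frac{x_i+x_j}2\Bigr)
 \le\frac N8|x_i-x_j|^2+\frac dN.
\]
Thus \(|x_i-x_j|^2\le8d/\eta\le1/64\) if \(C_1\ge512\). Since \(|z|<5/8\), all
\(x_i\) lie in the open ball \(B_{3/4}\). Therefore
\[
 D\phi(x_i)=0,\qquad X_i:=D^2\phi(x_i)=sI-D^2u(x_i)\ge0.
\]
Let \(E\) be the span of the vectors \(x_i-z\), so that \(\dim E=p\). Put
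\[
 X=\sum\mu_iX_i,\qquad A=sI-X=\sum\mu_iD^2u(x_i).
\]
By concavity, \(A\in\Gamma_2\) and \(\sigma_2(A)\ge\min g\ge1\).

By \eqref{env} and \eqref{variance}, the quantity
\[
 J=\phi(z')-\sum\mu_i'\phi(x_i')-(s'-s)q'-\psi(z',s')
\]
is at most \(V(z',s')-u(z')-\psi(z',s')\), with equality at the unprimed
configuration. Hence \(J\) has a local maximum there. In the variations
below, \(\mu_i'\) are the barycentric coordinates of \(z'\). They are smooth
and positive for small values of the parameter \(t\). Since
\(\phi(x_i')=O(t^2)\), their variation does not affect
\(\sum\mu_i'\phi(x_i')\) to second order.

\smallskip
\emph{Dilating the simplex.}
Varying \(s'\) alone gives \(q:=\frac12\sum\mu_i|x_i-z|^2=-\psi_s\). Let
\(c\in z+E\) be the circumcenter of the simplex, and write
\(x_i=c+R\nu_i\) with unit vectors \(\nu_i\in E\). Take
\[
 x_i'=c+(1+t)R\nu_i,\qquad z'=z,\qquad s'=s+t\tau.
\]
Then \(2q'=(1+t)^2R^2-|z-c|^2\). In particular \(R^2\ge2q\), and
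\[
 0\ge J''(0)=-R^2\sum\mu_iX_i(\nu_i,\nu_i)-2\tau R^2-\psi_{ss}\tau^2.
\]
Choose \(\tau=-R^2/\psi_{ss}\). Since
\(0<s\psi_{ss}\le(2+1/\eta)|\psi_s|\), we obtain
\begin{equation}
 \tr(X|_E)\ge\sum\mu_iX_i(\nu_i,\nu_i)\ge\frac{2q}{\psi_{ss}}
 \ge\frac{2\eta s}{1+2\eta}.
 \label{gap}
\end{equation}

\smallskip
\emph{Translating the simplex.}
For \(\xi-\zeta\in E\), take \(x_i'=x_i+t\xi\), \(z'=z+t\zeta\), and \(s'=s\).
This gives
\[
 D^2\phi(z)(\zeta,\zeta)\le X(\xi,\xi)+128\kappa s^{-1}|\zeta|^2.
\]
The formula \(Y(\zeta,\zeta)=\min_{\xi\in\zeta+E}X(\xi,\xi)\) defines a
symmetric matrix with \(0\le Y\le X\) and \(E\subset\ker Y\). Put
\(\widehat A=sI-Y\). Then
\[
 A\le\widehat A\le sI,\qquad D^2u(z)\ge\widehat A-128\kappa s^{-1}I.
\]
In particular \(\widehat A\in\Gamma_2\), and \eqref{shift} yields
\begin{equation}
 \sigma_2(\widehat A)-\sigma_2(A)\le\osc g+128n^2C_0d.
 \label{cost}
\end{equation}

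\smallskip
\emph{The lower bound.}
We show that the left side of \eqref{cost} is at least \(2\eta/5\). For
large \(C_1\) this is a contradiction.

Suppose that \(p\ge2\). Then \(s\) is a multiple eigenvalue of
\(\widehat A\). So \(\tr\widehat A>\sqrt2\,s\) and
\(T(\widehat A)\ge\frac25sI\). Also
\(\tr(\widehat A-A)=\tr(X-Y)\ge\tr(X|_E)\). By \eqref{polar}, \eqref{gap},
and \(s\ge1+\eta\),
\[
 \sigma_2(\widehat A)-\sigma_2(A)
 \ge\frac s5\cdot\frac{2\eta s}{1+2\eta}\ge\frac{2\eta}5.
\]

Suppose that \(p=1\), and let \(E=\R e\) with \(|e|=1\). Put
\(\lambda=A(e,e)\). By \eqref{gap},
\(\lambda\le\lambda_*:=s/(1+2\eta)\), and \(\lambda_*\ge1/2\). Here
\(\widehat A-A=Xe\otimes Xe/(s-\lambda)\). Diagonalize \(A\), with
eigenvalues \(\lambda_j\le s\), and let \(e_j\) be the components of \(e\). On
\((-\infty,s]\), both \(h(t)\) and \((s-t)^2\) are nonnegative, decreasing, and
convex. Their product is therefore convex. By \eqref{polar}, \eqref{ell},
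and Jensen's inequality,
\[
 \sigma_2(\widehat A)-\sigma_2(A)
 \ge\frac{\sum_jh(\lambda_j)(s-\lambda_j)^2e_j^2}{s-\lambda}
 \ge h(\lambda)(s-\lambda)
 \ge h(\lambda_*)(s-\lambda_*)=2\eta\lambda_*h(\lambda_*).
\]
The function \(th(t)\) increases for \(t>0\) and equals \(1/2\) at \(t=1/2\).
So the last expression is at least \(\eta\). This proves \eqref{claim}.
\end{proof}

We record two consequences.

\begin{lemma}
\label{hessian}
Let \(v\) be a solution in \(B_r\) with right-hand side
\(g\in C^\infty(\overline{B_r})\). Suppose that \(\osc g\le\omega\),
\(|Dg|\le G/r\), \(N\ge400\), and \(\cD(v,B_r,N)\le32\). Then \(v\) is smooth in
\(B_{r/2}\), and there
\[
 |D^2v|\le\Delta v\le CN(2+G)^{C\omega}.
\]
\end{lemma}

\begin{proof}
Take \(r=1\), and assume first that \(v\) is smooth, with defect at most
\(33\). Fix \(x\in B_{1/2}\) and put
\[
 \rho_k=2^{-k-1},\qquad d_k=132\cdot2^{-k},\qquad
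 \omega_k=\min\{\omega,2^{-k}G\}.
\]
Let \(N_0=N\) and \(N_{k+1}=(2C_1)^{C_1(d_k+\omega_k)}N_k\). By
\eqref{transfer}, Proposition~\ref{decay}, and induction,
\(\cD(v,B_{\rho_k}(x),N_k)\le d_k\). Hence, for unit vectors \(e\),
\[
 v(x+\rho_ke)+v(x-\rho_ke)-2v(x)\le(N_k+2d_k)\rho_k^2.
\]
Since \(\sum\omega_k\le C\omega\log(2+G)+C\), letting \(k\to\infty\) gives the
bound.

In general, apply this to smooth approximations with the same right-hand
side. Their Hessians lie in a fixed compact subset of \(\Gamma_2\). The
Evans--Krylov and Schauder estimates \cite[Chapters~6 and~17]{GT} then
bound all their derivatives locally in \(B_{1/2}\), and we pass to the
limit.
\end{proof}

\begin{lemma}
\label{start}
Let \(u\) be a solution in \(B_r\), with \(|u-\ell|\le Kr^2\) for some affine
\(\ell\). Then \(\cD(u,B_{r/4},N)\le1\) for all \(N\ge C(n,\Lambda,K)\). If the
right-hand side is constant, then \(u\) is smooth and
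\[
 r^{j-2}|D^ju|\le C(n,\Lambda,K,j)\quad\text{in }B_{r/2}\qquad(j\ge2).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lip} and \eqref{env}, \(\cD(u,B_{r/2},N)\le C(1+K)^2\) for
every \(N\). Proposition~\ref{decay} gives the first assertion. The second
is the estimate of Li and Wu \cite{LiWu}. It also follows from the first,
by Lemma~\ref{hessian}, the Evans--Krylov and Schauder estimates, and a
covering.
\end{proof}

\section{Boundedness of the openings}

In this section \(f\in C(\R^n)\) and \(1\le f\le\Lambda\). Its heat extension
satisfies
\[
 1\le F\le\Lambda,\qquad |\nabla F|\le C/t,\qquad
 \partial_tF=2t\Delta_xF.
\]
Fix \(\gamma=1/(8n+12)\) and put
\[
 a_r(t)=\sup_{B_r}|\nabla F(\cdot,t)|,\qquad
 \beta(r)=\int_0^r(t/r)^\gamma a_r(t)\,dt.
\]
There is \(b_*=b_*(n,\Lambda)\) such that \(1+\beta(r)\le b_*\) for all \(r\).
The next lemma removes the short wavelengths of \(f\). Its error is linear
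in \(\beta(r)\), which will allow us to sum over scales.

\begin{lemma}
\label{approx}
There are constants \(N_*\ge400\) and \(C_2\) with the following property.
Let \(u\) be a solution in \(B_r\) with right-hand side \(f\). Suppose that
\(N\ge N_*\), \(\cD(u,B_r,N)\le1\), and \(\beta(r)<b\le b_*\). For each
\(\tau\in(0,1/2]\), there are \(t\in[\tau r,r/2]\) and a solution \(v\) in
\(B_{r/16}\) with right-hand side \(f_t\), such that
\begin{equation}
 \|u-v\|_{L^\infty(B_{r/16})}\le Cb\bigl(N^{-2}+N^{C_2}\tau^{1/2}\bigr)r^2,
 \qquad
 \osc_{B_r}f_t\le6\int_{\tau r}^ra_r.
 \label{approx-est}
\end{equation}
\end{lemma}

\begin{proof}
By scaling take \(r=1\), and write \(a=a_1\). For \(0<t'<t\le1/2\),
\begin{equation}
 f_t-f_{t'}=\dv H,\qquad H=\int_{t'}^t2sDf_s\,ds,\qquad
 |H|\le2bt^{1/2}\quad\text{in }B_1.
 \label{div}
\end{equation}
Choose \(s\in[1/2,1]\) with \(a(s)\le2\int_{1/2}^1a\). In \(B_1\) we have
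\(|f_t-f_s|\le\int_t^1a\) and \(\osc f_s\le2a(s)\). Hence
\begin{equation}
 \osc_{B_1}f_t\le6\int_t^1a\le6bt^{-\gamma}.
 \label{osc}
\end{equation}
This gives the second inequality in \eqref{approx-est}.

Put \(t_0=(b/N)^{4n+6}\), which is at most \(1/2\) for large \(N_*\). Let
\(w\) be the solution in \(B_{1/4}\) with right-hand side \(f_{t_0}\) and
boundary values \(u\). Approximate \(u\) in \(B_{1/2}\) by smooth solutions
\(u_j\) with right-hand sides \(f_{1/j}\). By Lemma~\ref{affine}(a),
\(|u_j-\ell|\le CN\) in \(B_{1/2}\) for large \(j\). Testing \(\Delta u_j>0\)
against a cutoff gives \(\|\Delta u_j\|_{L^1(B_{1/4})}\le CN\). Now apply
\eqref{holder} and \eqref{div} to \(u_j\) and to the solution in
\(B_{1/4}\) with data \(f_{t_0}\), \(u_j\). In the limit,
\begin{equation}
 \|u-w\|_{L^\infty(B_{1/4})}\le C\bigl(Nbt_0^{1/2}\bigr)^{1/(n+1)}
 \le CbN^{-2}.
 \label{first}
\end{equation}
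By \eqref{transfer}, \(\cD(w,B_{1/4},N)\le32\) if \(N_*\) is large.

By \eqref{osc}, Lemma~\ref{hessian} applies to \(w\) with \(G=C/t_0\) and
\(\omega=\min\{\Lambda,6\sqrt{Nb}\}\). Since \(\sqrt x\log(1/x)\) is bounded
on \((0,1)\),
\[
 \omega\log(2+G)\le C\omega\Bigl(\log N+\log_+\frac1{Nb}\Bigr)\le C\log N.
\]
Thus \(w\) is smooth in \(B_{1/8}\), and \(\Delta w\le N^{C_2}\) there.

If \(\tau\le t_0\), take \(t=t_0\) and \(v=w\). Otherwise take \(t=\tau\), and
let \(v\) be the solution in \(B_{1/16}\) with right-hand side \(f_\tau\) and
boundary values \(w\). By \eqref{linear} and \eqref{div},
\(|v-w|\le CN^{C_2}b\tau^{1/2}\). Together with \eqref{first}, this proves
the lemma.
\end{proof}

We now iterate on the radii \(r_k=32^{-k}/4\). Put
\(b_k=2^{-k}+\beta(r_k)\). Define \(I_\theta\) by \eqref{tangential} with
\(x_0=0\), allowing also \(\theta=0\).

\begin{proposition}
\label{bounded}
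Let \(u\) be a solution in \(B_1\) with right-hand side \(f\) and \(|u|\le K\).
Suppose that \(0\le\theta<1\) and \(I_\theta\le I<\infty\). Then there are
numbers \(N_k\) and \(M\) such that
\[
 \cD(u,B_{r_k},N_k)\le1,\qquad N_*\le N_k\le M\quad(k\ge0),\qquad
 \sum_kb_k\le M.
\]
The constant \(M\) depends only on \(n,\Lambda,K,\theta,I\) and, if
\(\theta>0\), on a modulus of continuity of \(f\) at the origin.
\end{proposition}

\begin{proof}
Let \(\bar a(t)=\sup_{|x|\le t^\theta}|\nabla F(x,t)|\). With the convention
\(r_k^{1/\theta}=0\) for \(\theta=0\),
\begin{equation}
 a_{r_k}(t)\le\bar a(t)\qquad\text{for }t>r_k^{1/\theta}.
 \label{window}
\end{equation}
For smaller \(t\) we use \(a_{r_k}(t)\le C/t\). Since
\(\sum_{r_k\ge t}(t/r_k)^\gamma\le C\), we get
\begin{equation}
 \sum_kb_k\le2+CI+C\sum_k\bigl(r_k^{1/\theta}/r_k\bigr)^\gamma<\infty.
 \label{sumb}
\end{equation}
Define \(d_0=1\) and \(d_{k+1}=\frac12(d_k+b_k/b_*)\). Then \(0<d_k\le1\) and
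\(\sum d_k\le2+\sum b_k\).

\smallskip
\emph{Construction of the openings.}
We find an increasing sequence \(N_k\) with \(\cD(u,B_{r_k},N_k)\le d_k\).
Lemma~\ref{start} provides \(N_0=N_0(n,\Lambda,K)\ge N_*\), which we take
large enough for the two uses below. Given \(N_k\), apply
Lemma~\ref{approx} in \(B_{r_k}\) with \(b=b_k\) and \(\tau=N_k^{-C_3}\), where
\(C_3=2C_2+4\). We obtain \(t\le r_k/2\) and a solution \(v\) with right-hand
side \(f_t\), such that
\begin{equation}
 \|u-v\|_{L^\infty(B_{r_k/16})}\le\frac{Cb_kr_k^2}{N_k^2},\qquad
 \omega_k:=\osc_{B_{r_k}}f_t\le6\int_{r_kN_k^{-C_3}}^{r_k}a_{r_k}.
 \label{step}
\end{equation}
By \eqref{transfer}, and since \(N_0\) is large,
\[
 \cD(v,B_{r_k/16},N_k)\le256(d_k+Cb_k/N_k)\le512d_{k+1}.
\]
Put \(C_4=512C_1\log(1024C_1)\) and define
\begin{equation}
 \log N_{k+1}=\log N_k+C_4(d_{k+1}+\omega_k).
 \label{recursion}
\end{equation}
Proposition~\ref{decay}, with \(d=512d_{k+1}\), gives
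\(\cD(v,B_{r_{k+1}},N_{k+1})\le d_{k+1}/2\). We have \(N_{k+1}\le CN_k\)
because \(\omega_k\le\Lambda\), and \(b_k\le2b_*d_{k+1}\). So
\eqref{transfer} gives
\[
 \cD(u,B_{r_{k+1}},N_{k+1})\le\tfrac12d_{k+1}+Cb_k/N_k\le d_{k+1}
\]
for large \(N_0\). This completes the induction.

\smallskip
\emph{Entering the tangential region.}
Write \(m_k=\log N_k\ge1\). We claim that there is \(k_0\), with the same
dependence as \(M\), such that
\begin{equation}
 \omega_k\le6\int_{r_kN_k^{-C_3}}^{r_k}\bar a(t)\,dt\qquad(k\ge k_0).
 \label{inside}
\end{equation}
For \(\theta=0\) take \(k_0=0\). For \(\theta>0\) put \(\delta=1/\theta-1\). By
continuity of \(f\) at the origin, \(F(x,t)\to f(0)\) as \((x,t)\to0\), at a
rate controlled by the modulus at the origin and by \(\Lambda\). Hence
\(C_3C_4\omega_k\le\delta\) beyond a controlled index. By
\eqref{recursion}, \(C_3m_k\le C'+\delta k\) with a controlled constant
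\(C'\). For \(k\ge k_0\) this gives
\(N_k^{C_3}\le32^{\delta k}\le r_k^{-\delta}\). Now \eqref{inside} follows
from \eqref{window} and \eqref{step}.

\smallskip
\emph{Summation.}
For \(t\in(0,1)\), let \(S(t)=\{k\ge k_0:r_kN_k^{-C_3}\le t\le r_k\}\).
Suppose that it is nonempty, with least element \(l\). Every \(k\in S(t)\)
satisfies \(32^{k-l}=r_l/r_k\le N_l^{C_3}\), so \(k-l\le C_3m_l\). Since
\(m_k\) increases,
\[
 \sum_{k\in S(t)}\frac1{m_k}\le\frac{1+C_3m_l}{m_l}\le1+C_3.
\]
By \eqref{inside}, \(\sum_{k\ge k_0}\omega_k/m_k\le6(1+C_3)I\). Finally,
\eqref{recursion} gives
\(\log(m_{k+1}/m_k)\le C_4(d_{k+1}+\omega_k/m_k)\), and
\(m_{k_0}\le m_0+Ck_0\). Therefore
\[
 \sup_k\log m_k\le\log(m_0+Ck_0)+C\sum_kd_k+CI.\qedhere
\]
\end{proof}

\section{Completion of the pointwise proof}

By Proposition~\ref{bounded} and Lemma~\ref{affine}(a), there are affine
functions \(\ell_k\) such that, after enlarging \(M\),
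\begin{equation}
 |u-\ell_k|\le Mr_k^2\quad\text{in }B_{\rho_k},\qquad \rho_k=r_k/16.
 \label{growth}
\end{equation}
The comparison solutions are now uniformly elliptic at all scales, and we
can sum their differences.

\begin{lemma}
\label{taylor}
Assume \eqref{growth}. Let \(v_k\) be solutions in \(B_{\rho_k}\) with
constant right-hand sides \(c_k\). Suppose that
\[
 \|u-v_k\|_{L^\infty(B_{\rho_k})}\le\varepsilon_kr_k^2,\qquad
 |c_{k+1}-c_k|\le\varepsilon_k,\qquad
 \varepsilon_0\ge1,\qquad\sum_k\varepsilon_k\le M'.
\]
Then there are quadratic polynomials \(P_k\) and \(P\) such that, in
\(B_{\rho_k/4}\),
\begin{equation}
 |u-P_k|\le Cr_k^2\sum_{i\le k}32^{i-k}\varepsilon_i,\qquad
 |P-P_k|\le Cr_k^2\sum_{i\ge k}\varepsilon_i,
 \label{taylor-est}
\end{equation}
where \(C=C(n,\Lambda,M,M')\).
\end{lemma}

\begin{proof}
By Lemma~\ref{start}, \(|D^jv_k|\le Cr_k^{2-j}\) in \(B_{\rho_k/2}\) for
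\(2\le j\le4\). By \eqref{polar}, \(w_k=v_{k+1}-v_k\) solves
\[
 \tfrac12\bigl(T(D^2v_k)+T(D^2v_{k+1})\bigr):D^2w_k=c_{k+1}-c_k
 \qquad\text{in }B_{\rho_{k+1}/2}.
\]
This equation is uniformly elliptic by \eqref{ell}, and its rescaled
coefficients are bounded in \(C^2\). The linear Schauder estimates give
\begin{equation}
 |D^jw_k|\le C(\varepsilon_k+\varepsilon_{k+1})r_k^{2-j}
 \quad\text{in }B_{\rho_{k+1}/4}\qquad(0\le j\le3).
 \label{diff}
\end{equation}
Hence \(|D^3v_k|\le C\sum_{i\le k}\varepsilon_i/r_i\) in \(B_{\rho_k/4}\). Let
\(P_k\) be the second-order Taylor polynomial of \(v_k\) at \(0\). Taylor's
formula gives the first inequality in \eqref{taylor-est}. By \eqref{diff}
at the origin,
\(|P_{i+1}-P_i|\le C(\varepsilon_i+\varepsilon_{i+1})r_k^2\) in
\(B_{\rho_k}\) for \(i\ge k\). So \(P=\lim P_i\) exists and satisfies the
second inequality.
\end{proof}

We also need a bound for the heat extension. The function
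\(t\nabla F(\cdot,t)\) is the convolution of \(f\) with
\(t^{-n}\Psi(\cdot/t)\), where \(\Psi\) is a fixed vector-valued Schwartz
function of mean zero. Subtract \(f(0)\) and split the integral at
\(|y|=R\). For \(|x|\le R/2\), this gives
\begin{equation}
 t|\nabla F(x,t)|\le
 C\min\Bigl\{\sup_{B_R}|f-f(0)|,\ t^{-n}\int_{B_R}|f-f(0)|\Bigr\}
 +C\|f\|_{L^\infty}\frac tR.
 \label{kernel}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Take \(x_0=0\). Applying \eqref{kernel} to the difference of two extensions
shows that \eqref{tangential} does not depend on the extension. The
condition is also preserved when \(f\) is replaced by \(f(\rho\,\cdot)\) with
\(\rho\le1\), because \(\rho t^\theta\le(\rho t)^\theta\). We may therefore
assume the setting of Proposition~\ref{bounded}. Constants may now depend
on \(M\).

Apply Lemma~\ref{approx} in \(B_{r_k}\) with \(N=N_k\), \(b=b_k\), and
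\(\tau=1/2\). It gives a solution in \(B_{\rho_k}\) that is within
\(Cb_kr_k^2\) of \(u\). Its right-hand side \(f_{r_k/2}\) has oscillation at
most \(12b_k\). Let \(v_k\) have the same boundary values as this solution
and the constant right-hand side \(c_k=F(0,r_k/2)\). By \eqref{stab} and
the definition of \(b_k\),
\[
 \|u-v_k\|_{L^\infty(B_{\rho_k})}\le Cb_kr_k^2,\qquad
 |c_{k+1}-c_k|\le\int_{r_k/64}^{r_k/2}a_{r_k}\le Cb_k.
\]
Thus Lemma~\ref{taylor} applies with
\begin{equation}
 \varepsilon_k=Cb_k.
 \label{choice}
\end{equation}
Both sums in \eqref{taylor-est} tend to zero, so \(u=P+o(|x|^2)\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
After a translation, a scaling, and multiplication by a constant, we may
assume that \(x_0=0\), that \(u\) is a solution in \(B_1\), and in case (i)
that \eqref{mean} holds for \(r\le1\). Extend \(f\) continuously from
\(\overline{B_1}\), keeping \(1\le f\le\Lambda\). We use \eqref{kernel} with
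\(R=2t^\theta\) when \(R\le1\), and \(|\nabla F|\le C/t\) otherwise.

In case (ii), the substitution \(r=2t^\theta\) shows that \(I_\theta<\infty\)
for every \(\theta\in(0,1)\). So Theorem~\ref{criterion} applies.

In case (i), take \(\theta=(n+\alpha/2)/(n+\alpha)\). By H\"older's
inequality,
\[
 t\sup_{|x|\le t^\theta}|\nabla F(x,t)|\le CLt^{\alpha/2}+Ct^{1-\theta}
 \qquad(2t^\theta\le1).
\]
Hence \(I_\theta\le C(n,\Lambda,\alpha,L)\), and \eqref{growth} holds. Let
\(v_k\) be the solution in \(B_{\rho_k}\) with right-hand side \(f(0)\) and
boundary values \(u\). By \eqref{stab}, Lemma~\ref{taylor} applies with
\(\varepsilon_k=C(1+L)r_k^\alpha\). Since \(0<\alpha<1\), we obtain
\[
 |u-P|\le C(n,\Lambda,\alpha,L,M)\,r_k^{2+\alpha}
 \quad\text{in }B_{\rho_k/4}\qquad(k\ge0).
\]
This proves (i). The case \(k=0\) also bounds the coefficients of \(P\).

Under the assumptions of \eqref{main-est}, no spatial scaling is needed,
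and \(Lr^\alpha\) is a modulus of continuity of \(f\) at the origin. So \(M\)
depends only on the listed quantities, and \eqref{main-est} follows.
\end{proof}

\section{The endpoint estimate and sharpness}

For \(\theta=0\), Proposition~\ref{bounded} involves no modulus of
continuity. This is why \eqref{end-est} depends only on norms.

\begin{proof}[Proof of Theorem~\ref{endpoint}]
We first prove \eqref{end-est}. Normalize so that \(1\le f\le\Lambda\) in
\(B_2\). Replace \(f\) by \(1+\chi(f-1)\), where \(\chi\in C_c^\infty(B_2)\),
\(0\le\chi\le1\), and \(\chi=1\) on \(B_{3/2}\). Smooth cutoffs are bounded
multipliers on Besov spaces. Thus
\(I=\int_0^1\|\nabla F(\cdot,t)\|_{L^\infty(\R^n)}\,dt\) is controlled by the
data. Put
\[
 \bar b_k=2^{-k}+\int_0^{r_k}(t/r_k)^\gamma
 \|\nabla F(\cdot,t)\|_{L^\infty(\R^n)}\,dt,
 \qquad\text{so that}\quad\sum_k\bar b_k\le2+CI.
\]
For \(x\in B_{1/2}\), apply Proposition~\ref{bounded} in \(B_1(x)\) with
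\(\theta=0\). As in the proof of Theorem~\ref{criterion},
\eqref{taylor-est} and \eqref{choice} hold around \(x\). Here
\(b_k\le\bar b_k\), and the constants do not depend on \(x\). Third
differences annihilate \(P_k\), so
\[
 |\Delta_h^3u(x)|\le Cr_k^2\sum_{i\le k}32^{i-k}\bar b_i
 \qquad\text{for }|h|\le\rho_k/12.
\]
Dividing by \(r_k^2\) and summing in \(k\) proves \eqref{end-est}. By scaling,
\(f\in B^0_{\infty,1,\mathrm{loc}}\) implies
\(u\in B^2_{\infty,1,\mathrm{loc}}\).

Conversely, let \(u\in B^2_{\infty,1,\mathrm{loc}}\). Then \(u\) is a \(C^2\)
viscosity solution, hence a classical one. After multiplying by a cutoff,
it suffices to show that \(\sigma_2(D^2w)\in B^0_{\infty,1}(\R^n)\) for
\(w\in B^2_{\infty,1}(\R^n)\). The Littlewood--Paley decomposition gives
\[
 w=\sum_{j\ge0}w_j,\qquad |D^lw_j|\le2^{(l-2)j}c_j\quad(0\le l\le3),\qquad
 \sum_jc_j<\infty.
\]
Put \(W_j=\sum_{i\le j}w_i\), \(W_{-1}=0\), and
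\(T_j=\frac12T(D^2W_j+D^2W_{j-1})\). With constants depending on \(w\), we
have \(|T_j|\le C\) and \(|DT_j|\le C2^j\). By \eqref{polar},
\[
 \sigma_2(D^2w)=\sum_jg_j,\qquad g_j=T_j:D^2w_j=\dv(T_jDw_j).
\]
Here \(|g_j|\le Cc_j\), \(|Dg_j|\le C2^jc_j\), and
\(|T_jDw_j|\le C2^{-j}c_j\). Hence
\[
 |\nabla e^{t^2\Delta}g_j|\le Cc_j\min\{2^j,2^{-j}t^{-2}\}.
\]
Integrating in \(t\) gives \(\|g_j\|_{B^0_{\infty,1}}\le Cc_j\), and we sum in
\(j\).
\end{proof}

It remains to construct the examples. Their level curves are ellipses
whose eccentricity grows slowly.

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let \(\delta\) be a positive smooth function on \([0,\infty)\) that tends to
zero at infinity, together with all its derivatives. Put
\(m(s)=\exp\int_0^s\delta\), and assume that \(m\to\infty\). For any given
\(\phi(s)=o(s)\) we can arrange that
\begin{equation}
 \log m(s)\ge\phi(s)\qquad\text{for large }s.
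 \label{free}
\end{equation}
To see this, take a bounded nonincreasing function on \(\R\) that tends to
zero and exceeds \(s^{-1}+\sup_{s'\ge s}|\phi(s')|/s'\) for large \(s\). Let
\(\delta\) be its convolution with a mollifier supported in \([0,1]\).

\smallskip
\emph{The solution.}
Put \(a(s)=e^{-s}\) and \(b(s)=e^{-s}m(s)\sqrt{1-\delta(s)}\). For large
\(s\), both have negative derivative, and \(a\le b\le\sqrt a\). The ellipses
\[
 E_s=\{x_1^2/a(s)^2+x_2^2/b(s)^2=1\}
\]
foliate a punctured neighborhood of \(0\in\R^2\). Define \(u(0)=0\) and
\[
 u=H(s):=\int_s^\infty e^{-2s'}m(s')\,ds'\qquad\text{on }E_s.
\]
Set \(f=\det D^2u\) away from the origin, and \(f(0)=1\). Since
\(H\sim\frac12a^2m\), as \(t\to0\) we have
\begin{equation}
 t^{-2}u(te_1)\to\infty,\qquad t^{-2}u(te_2)\to0.
 \label{axes}
\end{equation}
At the point \((a(s),0)\), differentiation gives
\[
 u_1=am,\qquad u_{11}=m(1-\delta),\qquad u_{12}=0,\qquad
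 u_{22}=\frac{au_1}{b^2}=\frac1{m(1-\delta)}.
\]
Hence \(f=1\) on the \(x_1\)-axis.

As \(s\to\infty\), we have \(b(s+\tau)/b(s)\to e^{-\tau}\) and
\(m(s+\tau)/m(s)\to1\) in \(C^\infty_{\mathrm{loc}}\) with respect to \(\tau\).
By the implicit function theorem,
\[
 U_s(y):=\frac{u(a(s)y_1,b(s)y_2)-H(s)}{a(s)^2m(s)}
 \longrightarrow\frac{|y|^2-1}2
\]
in \(C^3\) near the unit circle. Moreover,
\[
 f(a(s)y_1,b(s)y_2)=\frac{\det D^2U_s(y)}{1-\delta(s)}.
\]
So \(D^2u>0\) in a punctured disk, \(u\) is convex in the disk, and \(f\) is
continuous and positive there. Since \(f=1\) at \(y=\pm e_1\), on \(E_s\) we
have
\begin{equation}
 |f-1|\le C\frac{|x_2|}{b(s)}\le\frac{C|x_2|}{m(s)|x_1|},\qquad
 |Df|\le\frac C{a(s)}\le\frac C{|x|^2}.
 \label{cone}
\end{equation}

Regard \(u\) and \(f\) as functions on \(\R^n\) that depend only on
\((x_1,x_2)\). The equation holds classically where \((x_1,x_2)\ne0\). At the
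remaining points, \eqref{axes} excludes upper test functions. It also
forces the Hessian \(A\) of a lower test function to be nonpositive on
\(e_1^\perp\). Then \(T(A)(e_1,e_1)\le0\), so \(A\notin\Gamma_2\). Thus \(u\) is
an admissible viscosity solution.

\smallskip
\emph{The three properties.}
In \(B_r\) we have \(s\ge\log(1/r)\). Put \(\mu(r)=m(\log(1/r))^{-1/2}\). By
\eqref{cone}, \(|f-1|\le C\mu(r)\) in \(B_r\) outside the set
\(\{|x_1|\le\mu(r)|x_2|\}\). This set fills a fraction at most \(C\mu(r)\) of
\(B_r\). Hence
\begin{equation}
 \frac1{|B_r|}\int_{B_r}\bigl(|f-1|+|f-1|^n\bigr)\le C\mu(r).
 \label{small-mean}
\end{equation}
By \eqref{free} we can make \(\mu(r)=o(\omega(r)^n)\). This proves (a).

For (b), put \(R'=2R(t)+t\log^2t\), so that \(R'=t^{1+o(1)}\le\sqrt t\) for
small \(t\). By \eqref{free} we can make \(\mu(\sqrt t)\le(t/R')^{n+1}\). Then
\eqref{kernel} and \eqref{small-mean} give, for small \(t\) and
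\(|x|\le R(t)\),
\[
 t|\nabla F(x,t)|\le C(R'/t)^n\mu(R')+Ct/R'\le C/\log^2t.
\]
The right side is integrable against \(dt/t\) near zero.

For (c), take \(\delta(s)=1/(1+s)\). Then \(U_s\) depends smoothly on the
parameter \(1/s\) up to \(1/s=0\). So \(|f(x)-1|\le C/\log(1/|x|)\) in the
plane. Let \(r=|x-y|\) be small. Use this bound if \(|x|\le r^{1/4}\), and the
gradient bound in \eqref{cone} otherwise. In both cases
\(|f(x)-f(y)|\le C/\log(1/r)\). The \(q\)-th power of this modulus is
integrable against \(dr/r\) for every \(q>1\). Hence \(f\in B^0_{\infty,q}\)
near the origin.
\end{proof}

\end{document}
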